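\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\W}{{\mathcal W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\supp}{Supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Using Conormal Varieties to construct\\ Maximally Rigid Matrices in Smaller Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n\times n$ matrix is maximally rigid if, for every $r$, one has to
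alter $(n-r)^2$ of its entries to bring its rank down to $r$. Kumar,
Lokam, Patankar and Sarma constructed such matrices from $n^2$ roots of
unity of orders $\exp(\Theta(n^2\log n))$, and asked for smaller orders
and smaller number fields. Even with later improvements, their matrices
generate a field of degree $\exp(\Omega(n^4))$.

We construct maximally rigid matrices in a number field of degree
$\exp(O(n^2\log n))$. The entries are integer polynomials, given by a
short recursion, in $O(n^2)$ roots of unity of prime orders
$O(n^2\log n)$. Square roots of the first $O(n^2\log n)$ primes can be
used instead. The entries are not themselves roots of unity, and the
matrices are not explicit in the sense of polynomial time computation.

The proof measures a hypersurface by the degree of its conormal variety.
This degree cannot grow under restriction to an affine subspace, and it
controls how many subspaces of Hankel type the hypersurface contains.
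This allows us to fix half of the remaining variables in each step.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a matrix $A$ and a target rank $r$, the rigidity $\Rig(A,r)$ counts
the fewest entries whose alteration leaves a matrix of rank at most $r$.
The notion is due to Valiant \cite{Val77}. He proved that
$\Rig(A,r)\le(n-r)^2$ for all $n\times n$ matrices, with equality for
generic ones, and that a bound $\Rig(A,\epsilon n)\ge n^{1+\delta}$ rules
out linear circuits of size $O(n)$ and depth $O(\log n)$ for $A$. As far
as we know, no family of complex matrices computable in polynomial time
has been shown to satisfy such a bound. More is known if the entries may
be algebraic numbers with a short description. Lokam \cite{Lok06} obtained
rigidity $\Omega(n^2)$ at rank $\epsilon n$ for the matrix of square roots
of the first $n^2$ primes, and for the matrix of roots of unity of those
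orders. The fields involved have degrees $2^{n^2}$ and
$\exp(O(n^2\log n))$. Kumar and Volk \cite{KV20} found equations of degree
$n^3$ for non-rigid matrices, which give another route to bounds of this
kind. Narayanan \cite{Nar26} recently used related ideas for tensors.
These arguments all stop a constant factor or more short of the generic
value.

The exact value $(n-r)^2$ has been far more costly. Kumar, Lokam, Patankar
and Sarma \cite{KLPS14} reached it with the matrix
$[e^{2\pi{\sf i}/p_{ij}}]$, for distinct primes $p_{ij}>2n^{2n^2}$. This
matrix generates a field of degree $\exp(\Omega(n^4\log n))$. Gesmundo,
Hauenstein, Ikenmeyer and Landsberg \cite[\S1.6]{GHIL16} observed that the
threshold for the primes can be lowered to the degree of the determinantal
variety. For $r=\epsilon n$ this is $\exp(\Theta(n^2))$, so the field has
degree $\exp(\Theta(n^4))$. We know of no better construction. The
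concluding section of \cite{KLPS14} asks whether roots of unity of
polynomial order can give optimal rigidity, and it proposes the degree of
the field as a measure of explicitness.

In this paper, we construct matrices of rigidity exactly $(n-r)^2$, for
all $r$ at once and over every extension field, in a cyclotomic field of
degree $\exp(O(n^2\log n))$ (Theorem~\ref{thm:main}). The field is
generated by at most $35n^2$ roots of unity of prime orders
$O(n^2\log n)$. Thus, up to the constant in the exponent, our whole matrix
has the algebraic degree of a single entry in \cite{KLPS14}. Equivalently,
maximal rigidity needs no more than the roots of unity with which
\cite{Lok06} obtains $\Omega(n^2)$, up to a constant factor in their
number. The number of roots is the essential point: the earlier
construction can also be rewritten in terms of roots of polynomial order,
but it then takes about $n^4/\log n$ of them.

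Our entries are sums of roots of unity. If each entry must be a single
root of unity of polynomial order, we do not reach the exact value. For
that case we show, by a short counting argument, that the matrix of
\cite{KLPS14} has rigidity at least $(1-\epsilon)(n-r)^2$ for every $r$ as
soon as the primes exceed $\lceil n^{1/\epsilon}\rceil$
(Theorem~\ref{thm:roots}).

Our approach is the following. Put $N=n^2$. For each pattern of changes,
the matrices to be avoided lie on a hypersurface in $\Af^N$ of degree
$2^{O(N)}$. If the degree is all one knows, each of the $N$ coordinates
needs $2^{O(N)}$ conjugates, and the total is $2^{O(N^2)}$. These
hypersurfaces have a stronger property: their \emph{conormal varieties},
which record points together with normal vectors, also have degree
$2^{O(N)}$. If a hypersurface contains an affine subspace, then some
normal vector is orthogonal to that subspace. For an $m$-dimensional
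subspace spanned by a Hankel matrix, this gives $m$ independent conditions
on only $O(m)$ parameters. Consequently, a grid of $2^{O(N)}$ parameter
values suffices to find a subspace of half the dimension that is not
contained in the hypersurface. The conormal degree does not grow on
restriction, so $O(\log N)$ such steps lead to a point off the
hypersurface.

Several ingredients come from earlier work. Treating the Galois conjugates
of a point as a grid goes back at least to Heintz and Sieveking
\cite{HSi80}, and it underlies \cite{KLPS14}. The facts in
Section~\ref{sec:restriction} are forms of the classical specialization of
conormal varieties (see \cite{Kle84}) and of Whitney's condition (a)
\cite{Whi65}; we prove the versions we need. Sheshadri \cite{She26} has
used degrees of conormal varieties to bound determinantal complexity from
below. The linear independence property of Hankel matrices that we use is
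familiar from universal hashing. Reducing the number of variables in
rounds is the theme of bootstrapping in identity testing
\cite{AGS19,KST19}. Guo \cite{Guo24} and Andrews and Garg \cite{AG26}
construct subspaces that evade all varieties of a given degree; since only
the degree is used, their bounds are again $2^{O(N^2)}$ here. To our
knowledge, the halving step and the resulting construction are new.

Section~\ref{sec:prelim} fixes notation and recalls the B\'ezout
inequality. Section~\ref{sec:conormal} develops the method and proves the
main theorem in Section~\ref{sec:main}. Section~\ref{sec:further} gives
two more applications, to small target ranks and to elusive curves.
Section~\ref{sec:roots} treats matrices whose entries are roots of unity.
One lemma on limits of normal vectors is proved in
Appendix~\ref{sec:appendix}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Definitions and Notations}

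Logarithms are to base $2$, and $\zeta_q:=e^{2\pi{\sf i}/q}$. A
\emph{pattern} $\pi$ is a set of positions of an $n\times n$ matrix.

\begin{definition}
Let $A\in M_n(K)$ and let $L$ be a field containing $K$. Then
\[
\Rig(A,r,L):=\min\{\,|\supp(T)| : T\in M_n(L),\ \rank(A+T)\le r\,\}.
\]
\end{definition}

As in \cite{KLPS14}, $\W(n,r,\pi)$ is the Zariski closure of the set of
complex matrices that can be given rank at most $r$ by changes inside
$\pi$. Matrices of rank at most $r$ form a variety of dimension
$r(2n-r)$. Hence
\begin{equation}
\label{eq:dim}
\dim\W(n,r,\pi)\le r(2n-r)+|\pi|=n^2-(n-r)^2+|\pi| .
\end{equation}

Varieties are Zariski closed subsets of complex affine space, and they may
be reducible. A \emph{hypersurface} is the zero set $V(P)$ of a nonzero
polynomial $P$; it may be empty. A \emph{quadratic map} is a map
$\Af^s\to\Af^N$ whose coordinates are polynomials of degree at most $2$.
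It is \emph{dominant} if its image is Zariski dense. We will use the fact
that a constructible set has the same closure in the Zariski and Euclidean
topologies \cite[Theorem 2.33]{Mum76}.

\subsection{Degrees and the B\'ezout Inequality}

The degree of a variety is the sum of the degrees of all its irreducible
components. We have $\deg V(P)\le\deg P$ and
$\deg(Y\times\Af^l)=\deg Y$.

\begin{theorem}\emph{\bf (\cite{Hei83}, Theorem 1 and Lemma 2)}
\label{thm:bezout}
Let $Y,Z\subseteq\Af^m$ be varieties and let $\lambda:\Af^m\to\Af^l$ be an
affine map. Then $\deg(Y\cap Z)\le\deg Y\cdot\deg Z$ and
$\deg\overline{\lambda(Y)}\le\deg Y$.
\end{theorem}

The next consequence is standard; compare \cite[Proposition 2.3]{HS82}.

\begin{lemma}
\label{lem:grid}
Let $Z\subseteq\Af^m$ be a variety of dimension at most $\mu$, and let
$S_1,\dots,S_m\subset\C$ have $d$ elements each. Then
$|Z\cap(S_1\times\dots\times S_m)|\le d^{\mu}\deg Z$.
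\end{lemma}

\begin{proof}
We use induction on $\mu$, and may assume that $Z$ is irreducible and not
a point. Some coordinate $x_i$ is then nonconstant on $Z$. Each of the $d$
slices $Z\cap\{x_i=s\}$, $s\in S_i$, has dimension at most $\mu-1$ and
degree at most $\deg Z$.
\end{proof}

\section{Use of Conormal Varieties}
\label{sec:conormal}

\subsection{The Conormal Degree of a Hypersurface}

\begin{definition}
For an irreducible polynomial $P\in\C[x_1,\dots,x_m]$, the \emph{conormal
variety} of $V(P)$ is
\[
\Con(V(P)):=\overline{\{(x,\lambda\nabla P(x)) : P(x)=0,\ \lambda\in\C\}}
\subseteq\Af^m\times\Af^m .
\]
For an arbitrary hypersurface $X$, let $\Con(X)$ be the union of the
conormal varieties of its components. The \emph{conormal degree} of $X$ is
$\kappa(X):=\deg\Con(X)$.
\end{definition}

We write points of $\Con(X)$ as $(x,\omega)$. Each component of $X$
contributes its own component of $\Con(X)$, which has dimension $m$ and is
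stable under scaling of $\omega$. An invertible affine map $x\mapsto Gx+b$
acts on conormal varieties by $(x,\omega)\mapsto(Gx+b,(G^{T})^{-1}\omega)$,
so it preserves $\kappa$. Also $\Con(X\times\Af^l)$ is
$\Con(X)\times\Af^l\times\{0\}$ up to the order of coordinates, so
$\kappa(X\times\Af^l)=\kappa(X)$.

A general hypersurface of degree $2^N$ in $\Af^N$ has conormal degree
$2^{\Theta(N^2)}$. Hypersurfaces with a quadratic parametrization do much
better.

\begin{lemma}
\label{lem:quadratic}
Let $\phi:\Af^s\to\Af^N$ be a quadratic map that is not dominant. Then
there is a nonzero polynomial $P$ with $P\circ\phi=0$ and
$\kappa(V(P))\le4^N$. If $\phi$ has rational coefficients, then $P$ can be
taken with rational coefficients.
\end{lemma}

\begin{proof}
Let $\mu<N$ be the dimension of the closure of the image. It equals the
generic rank of the Jacobian of $\phi$. Choose a $\mu\times\mu$ minor of
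the Jacobian, with rows $I$ and columns $J$, and a rational point at which
this minor is nonzero. Fix the variables outside $J$ to their values at
that point. The restricted map still has an image of dimension $\mu$. The
closure of the image of $\phi$ is irreducible, so it has not changed.

Now keep only the coordinates in $I$ and one more. We obtain a quadratic
map $\psi:\Af^\mu\to\Af^{\mu+1}$ whose image is dense in a hypersurface
$X=V(P)$ with $P$ irreducible. Regarded as a polynomial on $\Af^N$, $P$
satisfies $P\circ\phi=0$. The polynomial $P$ is a nonzero solution of
least degree of $P\circ\psi=0$. This is a system of linear equations in
its coefficients, so $P$ can be taken rational if $\phi$ is.

Consider the variety
\[
Z:=\{(w,x,\omega) : x=\psi(w),\ \omega^{T}D\psi(w)=0\}.
\]
It is defined by $2\mu+1$ equations of degree at most $2$, so
$\deg Z\le2^{2\mu+1}$. Let $\Omega$ be the nonempty open set of $w$ such
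that $D\psi(w)$ has rank $\mu$ and $\nabla P(\psi(w))\ne0$. By the chain
rule, the part of $Z$ above $\Omega$ consists exactly of the points
$(w,\psi(w),\lambda\nabla P(\psi(w)))$. This part is irreducible and open
in $Z$, so its closure is a component of $Z$. Its projection to the
coordinates $(x,\omega)$ is dense in $\Con(X)$. By
Theorem~\ref{thm:bezout},
$\kappa(X\times\Af^{N-\mu-1})=\kappa(X)\le2^{2\mu+1}\le4^N$.
\end{proof}

\subsection{Restriction to Affine Subspaces}
\label{sec:restriction}

We need to restrict hypersurfaces to specific subspaces, which may be
tangent to them or meet them inside their singular locus. The following
lemma handles all such cases. For $\omega\in\Af^m$, write $\omega'$ for
its first $m-1$ coordinates, and put
\[
\Con'(X):=\overline{\{(x,\omega') : (x,\omega)\in\Con(X)\}}
\subseteq\Af^m\times\Af^{m-1}.
\]

\begin{lemma}
\label{lem:limit}
Let $X\subset\Af^m$ be a hypersurface that does not contain the hyperplane
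$\Pi=\{x_m=0\}$. Regard $Y=X\cap\Pi$ as a hypersurface in
$\Pi=\Af^{m-1}$. If $(u,\eta)\in\Con(Y)$, then $((u,0),\eta)\in\Con'(X)$.
\end{lemma}

The proof is given in Appendix~\ref{sec:appendix}. We draw two
consequences.

\begin{proposition}
\label{prop:monotone}
Let $X\subset\Af^m$ be a hypersurface, and let $\lambda:\Af^l\to\Af^m$ be
an affine map whose image is not contained in $X$. Then
$\kappa(\lambda^{-1}(X))\le\kappa(X)$.
\end{proposition}

\begin{proof}
The map $\lambda$ is a surjection followed by a chain of inclusions of
hyperplanes. Pulling back by a surjection gives a cylinder, which has the
same conormal degree. So it is enough to show $\kappa(Y)\le\kappa(X)$ in
the setting of Lemma~\ref{lem:limit}.

Let $X_i$ be a component of $X$. The variety $\Con'(X_i)$ is irreducible,
of dimension at most $m$ and degree at most $\kappa(X_i)$. The function
$x_m$ does not vanish identically on it, because $X_i\ne\Pi$. Hence
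$\Con'(X)\cap\{x_m=0\}$ has dimension at most $m-1$ and degree at most
$\kappa(X)$. By Lemma~\ref{lem:limit}, this variety contains $\Con(Y)$.
Every component of $\Con(Y)$ has dimension $m-1$, and is therefore one of
its components. The inequality follows.
\end{proof}

\begin{proposition}
\label{prop:tangent}
Let $\Lambda$ be an affine subspace contained in a hypersurface
$X\subset\Af^m$, and let $a\in\Lambda$. Then there is $\omega\ne0$ such
that $(a,\omega)\in\Con(X)$ and $\omega^T(x-a)=0$ for all $x\in\Lambda$.
\end{proposition}

\begin{proof}
We use induction on the codimension of $\Lambda$. If $\Lambda$ is a
hyperplane, it is a component of $X$, and we take its normal vector.

Otherwise infinitely many hyperplanes contain $\Lambda$, so one of them,
$\Pi$, is not contained in $X$. Choose coordinates with $\Pi=\{x_m=0\}$.
The inductive hypothesis for $\Lambda\subseteq X\cap\Pi$ gives a vector
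$\eta\ne0$ orthogonal to $\Lambda-a$, and $(a,\eta)\in\Con'(X)$ by
Lemma~\ref{lem:limit}. So there is a sequence
$(x^\nu,\omega^\nu)\in\Con(X)$ with $x^\nu\to a$ and
$(\omega^\nu)'\to\eta$. If the last coordinates $\omega^\nu_m$ have a
subsequence converging to some $t$, take $\omega=(\eta,t)$. If not, then
$\omega^\nu/\omega^\nu_m$ tends to $(0,\dots,0,1)$, and we take this
vector as $\omega$. In both cases $(a,\omega)\in\Con(X)$, and $\omega$ is
orthogonal to $\Lambda-a$ because $\Lambda\subseteq\Pi$.
\end{proof}

\subsection{Halving the Dimension}
\label{sec:halving}

For $m\ge0$ and $c=(c_0,\dots,c_{3m-1})$, let $H(c)$ be the
$(2m+1)\times m$ Hankel matrix
\[
H(c):=[\,c_{i+l}\,]_{0\le i\le 2m,\ 0\le l<m}.
\]
For $a\in\C^{2m+1}$, put $\Lambda(a,c):=\{a+H(c)y : y\in\C^m\}$. This
family of subspaces has $5m+1$ parameters. When $m=0$, the subspace is the
point $a$. The key to the construction is that a hypersurface can contain
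only a subfamily of large codimension.

\begin{proposition}
\label{prop:halving}
Let $X\subset\Af^{2m+1}$ be a hypersurface. The pairs $(a,c)$ with
$\Lambda(a,c)\subseteq X$ lie in a subvariety of $\Af^{5m+1}$ of dimension
at most $4m$ and degree at most $2^m\kappa(X)$.

In particular, if $d^{m+1}>2^m\kappa(X)$, then every product of $5m+1$
sets of size $d$ contains a pair $(a,c)$ with
$\Lambda(a,c)\not\subseteq X$.
\end{proposition}

\begin{proof}
Define
\[
Z:=\{(a,\omega,c) : (a,\omega)\in\Con(X),\ \omega^TH(c)=0\}.
\]
It is cut out of $\Con(X)\times\Af^{3m}$ by $m$ quadrics, so
$\deg Z\le2^m\kappa(X)$. Let $Z^*$ be the union of the components of $Z$
that are not contained in $\{\omega=0\}$. By
Proposition~\ref{prop:tangent}, every pair with $\Lambda(a,c)\subseteq X$
lies in the image of $Z^*$ under the projection that forgets $\omega$. The
closure of this image has degree at most $2^m\kappa(X)$, so it remains to
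bound its dimension.

Fix $\omega\ne0$, and let $i_0$ be the first index with
$\omega_{i_0}\ne0$. The $l$-th entry of $\omega^TH(c)$ is a linear form in
$c$ whose first variable is $c_{i_0+l}$. These $m$ forms are therefore
independent, and their common zeros form a space of dimension $2m$. Since
$\Con(X)$ has dimension at most $2m+1$, we get $\dim Z^*\le4m+1$. Scaling
$\omega$ is an action of the connected group $\C^*$, so it preserves each
component of $Z^*$. The general fibre of the projection on each component
thus has positive dimension, and the image has dimension at most $4m$.

By Lemma~\ref{lem:grid}, at most $2^m\kappa(X)\,d^{4m}$ of the $d^{5m+1}$
points of the product satisfy $\Lambda(a,c)\subseteq X$. This gives the
last assertion.
\end{proof}

We now iterate. Fix $N\ge4$, and let $k$ be the least integer with
$2^k>N$. Then $2^k\le2N$ and $k\le1+\log N$. Put $m_j:=2^j-1$, so that
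$m_j=2m_{j-1}+1$. For $1\le j\le k$, the \emph{parameters of level $j$}
are the coordinates of two vectors $a^{(j)}\in\C^{m_j}$ and
$c^{(j)}\in\C^{3m_{j-1}}$. Starting from the empty vector $v_0$, define
\begin{equation}
\label{eq:recursion}
v_j:=a^{(j)}+H(c^{(j)})\,v_{j-1}\in\C^{m_j}\qquad(1\le j\le k).
\end{equation}
Let $\theta=(\theta_\alpha)$ be the list of all the parameters, and let
$\Gamma_N(\theta)$ consist of the first $N$ coordinates of $v_k$. These
coordinates are polynomials in $\theta$ of degree at most $k$ with integer
coefficients.

To a parameter $\theta_\alpha$ of level $j$ we assign the weight
\[
b(\alpha):=1+\left\lceil 2N/2^{j-1}\right\rceil .
\]
There are fewer than $5\cdot2^{j-1}$ parameters of level $j$. So the
number $M$ of parameters and their total weight $B$ satisfy
\begin{equation}
\label{eq:counts}
M<10N,\qquad
B\le\sum_{j=1}^k5\cdot2^{j-1}\Big(2+\frac{2N}{2^{j-1}}\Big)
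\le10N\log N+30N .
\end{equation}

\begin{theorem}
\label{thm:hitting}
For each $\alpha$, let $S_\alpha\subset\C$ have at least $2^{b(\alpha)}$
elements. For every hypersurface $X\subset\Af^N$ with $\kappa(X)\le4^N$,
there is $\theta\in\prod_\alpha S_\alpha$ such that
$\Gamma_N(\theta)\notin X$.
\end{theorem}

\begin{proof}
Put $X_k:=X\times\Af^{m_k-N}$. For $j=k,k-1,\dots,1$ we choose the
parameters of level $j$ and a hypersurface $X_{j-1}\subset\Af^{m_{j-1}}$
with $\kappa(X_{j-1})\le4^N$.

Suppose that $X_j$ has been defined. Let $m=m_{j-1}$, and let $d=2^b$,
where $b$ is the weight at level $j$. Since $m+1=2^{j-1}$, we have
\[
d^{m+1}\ge2^{m+1+2N}>2^m\kappa(X_j).
\]
By Proposition~\ref{prop:halving}, the parameters of level $j$ can be
chosen from their sets $S_\alpha$ so that
$\Lambda(a^{(j)},c^{(j)})\not\subseteq X_j$. Then
\[
X_{j-1}:=\{y : a^{(j)}+H(c^{(j)})y\in X_j\}
\]
is a hypersurface, and $\kappa(X_{j-1})\le\kappa(X_j)$ by
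Proposition~\ref{prop:monotone}.

The last hypersurface $X_0$ is a proper subset of the point $\Af^0$, so
$v_0\notin X_0$. By \eqref{eq:recursion}, $v_{j-1}\notin X_{j-1}$ implies
$v_j\notin X_j$. Hence $v_k\notin X_k$.
\end{proof}

\subsection{Maximally Rigid Matrices over Number Fields}
\label{sec:main}

The point given by Theorem~\ref{thm:hitting} depends on $X$. We remove
this dependence by making all points of the grid conjugate to one another.

\begin{definition}
A list $\theta$ of algebraic numbers is \emph{admissible} for $N$ if its
orbit under $\mathrm{Gal}(\overline{\Q}/\Q)$ is a product
$\prod_\alpha S_\alpha$ with $|S_\alpha|\ge2^{b(\alpha)}$ for all
$\alpha$.
\end{definition}

\begin{proposition}
\label{prop:avoid}
Let $\theta$ be admissible for $N$, and let $\phi:\Af^s\to\Af^N$ be a
quadratic map with rational coefficients that is not dominant. Then there
is $P\in\Q[x_1,\dots,x_N]$ with $P\circ\phi=0$ and
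$P(\Gamma_N(\theta))\ne0$.
\end{proposition}

\begin{proof}
Take $P$ from Lemma~\ref{lem:quadratic}. By Theorem~\ref{thm:hitting},
$P(\Gamma_N(\sigma\theta))\ne0$ for some automorphism $\sigma$. This
number is $\sigma(P(\Gamma_N(\theta)))$, because $P\circ\Gamma_N$ has
rational coefficients.
\end{proof}

Here is our choice of $\theta$. Go through the primes larger than $N$ in
increasing order, and allot $\lceil b(\alpha)/\log N\rceil$ new primes to
each index $\alpha$ in turn. Let $q_\alpha$ be the product of the primes
allotted to $\alpha$, and put
\[
\theta^*_\alpha:=\zeta_{q_\alpha},\qquad Q_N:=\prod_\alpha q_\alpha .
\]

\begin{lemma}
\label{lem:admissible}
The list $\theta^*$ is admissible for $N$. The integer $Q_N$ is a product
of at most $35N$ distinct primes, each of size $O(N\log N)$.
\end{lemma}

\begin{proof}
The $q_\alpha$ are pairwise coprime, so the Galois group of
$\Q(\zeta_{Q_N})$ is $\prod_\alpha(\Z/q_\alpha\Z)^*$. The orbit of
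$\theta^*$ is therefore the product of the sets of primitive $q_\alpha$-th
roots of unity. The set with index $\alpha$ has
$\prod_{p\mid q_\alpha}(p-1)\ge N^{b(\alpha)/\log N}=2^{b(\alpha)}$
elements. By \eqref{eq:counts} and $\log N\ge2$, the number of primes used
is at most $M+B/\log N\le35N$. They all occur among the first $36N$
primes, so their size is $O(N\log N)$ by Chebyshev's estimate.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and let $\theta$ be admissible for $n^2$. Let $A$ be the
$n\times n$ matrix whose entries, read row by row, are the coordinates of
$\Gamma_{n^2}(\theta)$, and let $K=\Q(\theta)$. Then for every field $L$
containing $K$ and every $0\le r\le n$,
\[
\Rig(A,r,L)=(n-r)^2 .
\]
Moreover, $A\notin\W(n,r,\pi)$ whenever $|\pi|<(n-r)^2$.

For $\theta=\theta^*$, the field $K$ is generated by at most $35n^2$ roots
of unity of prime orders $O(n^2\log n)$, the entries of $A$ are integer
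polynomials in these roots, and
\[
[K:\Q]\le\exp(O(n^2\log n)).
\]
\end{theorem}

\begin{proof}
The upper bound $(n-r)^2$ holds for all matrices \cite{Val77}. For the
lower bound, let $|\pi|<(n-r)^2$ and consider the quadratic map
\[
\phi(U_1,U_2,T):=U_1U_2-T ,
\]
where $U_1$ is $n\times r$, $U_2$ is $r\times n$, and $T$ is supported on
$\pi$. The closure of its image is $\W(n,r,\pi)$, so $\phi$ is not
dominant by \eqref{eq:dim}. Proposition~\ref{prop:avoid} gives a rational
polynomial $P$ with $P\circ\phi=0$ and $P(A)\ne0$. In particular
$A\notin\W(n,r,\pi)$.

Suppose that $\rank(A+T)\le r$ for some $T\in M_n(L)$ supported on $\pi$.
Then $A=\phi(U_1,U_2,T)$ for some matrices $U_1,U_2$ over $L$. The
identity $P\circ\phi=0$ has rational coefficients and so holds over $L$.
It gives $P(A)=0$, a contradiction.

The assertions about $\theta^*$ follow from Lemma~\ref{lem:admissible},
since each $\zeta_{q_\alpha}$ is a monomial in the $\zeta_p$ with
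$p\mid q_\alpha$, and $[K:\Q]\le Q_{n^2}$.
\end{proof}

Other admissible lists give other fields. For instance, there is a real
version.

\begin{corollary}
\label{cor:real}
Allot the first $B$ primes to the indices, $b(\alpha)$ of them to
$\alpha$, and let $\theta_\alpha$ be the sum of the square roots of the
primes allotted to $\alpha$. Then the matrix $A$ of Theorem~\ref{thm:main}
is real and maximally rigid, and its entries lie in a field of degree at
most $2^{20n^2\log n+30n^2}$.
\end{corollary}

\begin{proof}
The square roots of $B$ distinct primes generate a field of degree $2^B$
\cite{Bes40}. Hence they are linearly independent over $\Q$, and every
change of their signs is an automorphism. So $\theta_\alpha$ has
$2^{b(\alpha)}$ conjugates, and the orbit of $\theta$ is a product. The
bound on $B$ is \eqref{eq:counts}.
\end{proof}

\begin{remark}
\emph{The smaller field is not paid for with large entries. Expanding
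\eqref{eq:recursion} at $\theta^*$ writes each entry as a sum of at most
$2^{k(k-1)/2}=n^{O(\log n)}$ roots of unity. So each entry is an algebraic
integer whose conjugates have absolute value $n^{O(\log n)}$.}
\end{remark}

\section{Two Further Applications}
\label{sec:further}

\subsection{Small Target Rank}

If only small target ranks are of interest, the field can be made smaller
still.

\begin{theorem}
Let $1\le\rho<n$ and $N=\rho(2n-\rho)+1$. Let $E$ be the $n^2\times N$
Vandermonde matrix with nodes $1,\dots,n^2$, its rows being indexed by the
positions of an $n\times n$ matrix. Let $A$ be the matrix with entries
$E\,\Gamma_N(\theta^*)$. Then $A$ is defined over a field $K$ of degree
$\exp(O(\rho n\log n))$, and $\Rig(A,r,L)=(n-r)^2$ for all $r\le\rho$ and
all $L\supseteq K$.
\end{theorem}

\begin{proof}
Note that $4\le N\le n^2$. Take $K=\Q(\zeta_{Q_N})$; its degree is bounded
by Lemma~\ref{lem:admissible}. Let $r\le\rho$ and $|\pi|<(n-r)^2$. Choose
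a set $C$ of $r(2n-r)+1\le N$ positions outside $\pi$, and extend it to a
set $C'$ of $N$ positions. The rows of $E$ indexed by $C'$ form an
invertible matrix $E_{C'}$. With $U_1,U_2,T$ as before, put
\[
\phi(U_1,U_2,T):=E_{C'}^{-1}\,(U_1U_2-T)_{C'} .
\]
The entries of $U_1U_2-T$ in $C$ are entries of $U_1U_2$, and there are
more than $r(2n-r)$ of them. They are thus algebraically dependent, and
$\phi$ is not dominant. If $A=U_1U_2-T$ over $L$, then
$\Gamma_N(\theta^*)=\phi(U_1,U_2,T)$. This contradicts
Proposition~\ref{prop:avoid}.
\end{proof}

\subsection{Elusive Curves}

Following Raz \cite{Raz10}, a polynomial curve $\C\to\C^N$ is
\emph{$(s,2)$-elusive} if its image is not contained in the image of any
quadratic map $\C^s\to\C^N$. Garg, Makam, Oliveira and Wigderson
\cite{GMOW19} asked about elusive curves of exponential degree. Narayanan
\cite{Nar26} proved that $(t,t^2,t^4,\dots,t^{2^{N-1}})$ is
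$(\lfloor N^{9/10}\rfloor,2)$-elusive for large $N$. For the extreme value
$s=N-1$, a degree bound for annihilating polynomials followed by Kronecker
substitution gives curves of degree $2^{O(N^2)}$. Our construction
improves this, although the degree remains too large for the circuit lower
bounds of \cite{Raz10}.

\begin{corollary}
For $N\ge4$, the curve
$t\mapsto\Gamma_N\big((t^{Q_N/q_\alpha})_\alpha\big)$ is
$(N-1,2)$-elusive. It has integer coefficients and degree
$2^{O(N\log N)}$.
\end{corollary}

\begin{proof}
The degree is at most $kQ_N$. As $t$ runs over the primitive $Q_N$-th
roots of unity, the list $(t^{Q_N/q_\alpha})_\alpha$ runs over the whole
orbit of $\theta^*$. By Theorem~\ref{thm:hitting}, the curve lies on no
hypersurface of conormal degree at most $4^N$. Now apply
Lemma~\ref{lem:quadratic}.
\end{proof}

\section{Matrices whose Entries are Roots of Unity}
\label{sec:roots}

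We return to the matrix of \cite{KLPS14} and ask what remains of its
rigidity when the primes are small. Only Lemma~\ref{lem:grid} is needed.

\begin{theorem}
\label{thm:roots}
Let $d\ge2$ be an integer, let $p_{ij}>d$ be distinct primes, and let
$A=[\zeta_{p_{ij}}]$. For $0\le r<n$ and every field $L$ containing the
field generated by the entries,
\[
\Rig(A,r,L)\ \ge\ (n-r)^2-(n-r)\,\frac{\log\binom nr}{\log d}.
\]
\end{theorem}

\begin{proof}
Put $h=n-r$. The variety of matrices of rank at most $r$ has degree
\cite[Example 19.10]{Har92}
\[
\delta=\prod_{i=0}^{h-1}\frac{(n+i)!\,i!}{(r+i)!\,(h+i)!}
=\prod_{i=0}^{h-1}\prod_{l=0}^{h-1}\frac{n+i-l}{h+i-l}
\le\prod_{i=0}^{h-1}\prod_{l=0}^{h-1}\frac{n-l}{h-l}=\binom nr^{h}.
\]
Write $\Rig(A,r,L)=h^2-u$, and let $G$ be the set of positions left
untouched by an optimal change. Then $|G|=r(2n-r)+u$. Let
$Z\subseteq\Af^{|G|}$ be the closure of the projection of the above
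variety to the positions in $G$. It has dimension at most $|G|-u$ and
degree at most $\delta$. It is cut out by the rational polynomials that
vanish identically on $(U_1U_2)_G$. These polynomials vanish at $A_G$, and
hence at all its conjugates. The conjugates form a product of sets of
sizes $p_{ij}-1\ge d$. Lemma~\ref{lem:grid} gives
$d^{|G|}\le\delta\,d^{|G|-u}$, that is, $u\le\log\delta/\log d$.
\end{proof}

Since $\binom nr\le n^{n-r}$, taking $d\ge n^{1/\epsilon}$ gives rigidity
at least $(1-\epsilon)(n-r)^2$ for all $r$. The bound of \cite{Lok06} for
roots of polynomial order has the form $n(n-cr)$ with $c>2$, and so says
nothing for $r\ge n/2$. With $d=2^n$ the loss is less than $n-r$. With
$d=2^{n^2}$ there is no loss, which recovers the observation of
\cite{GHIL16}.

\section{Conclusions and Further Research}

We have lowered the degree of a number field containing a concretely
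described maximally rigid matrix from $\exp(\Theta(n^4))$ to
$\exp(O(n^2\log n))$. The only property of rigidity that we used is that
the non-rigid matrices are covered by images of non-dominant quadratic
maps with rational coefficients.

An argument that uses nothing but the conormal degree can gain at most the
remaining logarithm in the exponent. Indeed, a point whose first
coordinate has degree $D$ over $\Q$ lies on a rational hypersurface made
of $D$ parallel hyperplanes, and this hypersurface has conormal degree
$D$. A point avoiding all rational hypersurfaces with $\kappa\le4^N$ must
therefore have degree above $4^N$. It would be interesting to reach
$2^{O(n^2)}$, the degree of the square root matrix in \cite{Lok06}.

The same example shows that such arguments force the individual entries to
have exponential degree. So it remains open whether the matrix
$[\zeta_{p_{ij}}]$ is exactly maximally rigid for primes of polynomial
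size, or even of size $\exp(n)$. A proof would have to use more of the
structure of the determinantal variety. The construction of rigid matrices
in polynomial time also remains open.

\appendix

\section{Limits of Normal Vectors}
\label{sec:appendix}

We prove Lemma~\ref{lem:limit}. The idea is to follow a branch of $X$ as
it approaches $\Pi$, and to observe that its slopes in the directions
along $\Pi$ converge.

We may assume that $Y$ is nonempty, and it is enough to treat one
component $V(R)$ of $Y$, with $R$ irreducible. Choose a component $V(P)$
of $X$ that contains it, with $P$ irreducible. Write $z$ for a variable
that occurs in $R$, write $y=(y_1,\dots,y_{m-2})$ for the other
coordinates on $\Pi$, and put $s=x_m$. Then $P(y,z,0)$ is nonzero and
divisible by $R(y,z)$. Let $F$ be an algebraic closure of $\C(y)$, and let
$z_0\in F$ be a root of $R$. By Gauss's lemma, a polynomial in $\C[y,z]$
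vanishes at $z=z_0$ if and only if $R$ divides it.

We first lift $z_0$ to a root of $P$. Let
$\mathcal O=\bigcup_{e\ge1}F[[s^{1/e}]]$. This is a valuation ring with
residue field $F$, and its fraction field is algebraically closed by the
Newton--Puiseux theorem. So we can write
\[
P=u\prod_i(\beta_iz-\gamma_i),
\]
where $\beta_i,\gamma_i\in\mathcal O$ and at least one member of each pair
is a unit. Both $P$ and the product remain nonzero at $s=0$, so $u$ is a
unit. At $s=0$ one of the factors vanishes at $z_0$, and for this factor
$\beta_i$ must be a unit. Thus $\tilde z:=\gamma_i/\beta_i\in\mathcal O$
satisfies $P(y,\tilde z,s)=0$ and has constant term $z_0$. Since $P$
involves $z$, it is irreducible over $\C(y,s)$, and hence
$P_z(y,\tilde z,s)\ne0$.

The derivations $\partial/\partial y_i$ extend uniquely to $F$, and then
coefficientwise to $\mathcal O$. Write $\partial$ for the vector of these
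derivations. Then $\partial\tilde z$ has coordinates in $\mathcal O$, and
its constant term is $\partial z_0$. Differentiating $P(y,\tilde z,s)=0$
and $R(y,z_0)=0$ gives
\begin{equation}
\label{eq:implicit}
\nabla_yP=-P_z\,\partial\tilde z\ \text{ at }(y,\tilde z,s),
\qquad
\nabla_yR=-R_z\,\partial z_0\ \text{ at }(y,z_0).
\end{equation}

Now let $f(y,z,s;\omega')$ be any polynomial that vanishes on $\Con'(X)$.
The polynomial $f(y,z,s;\lambda\nabla_yP,\lambda P_z)$ vanishes on
$V(P)\times\Af^1$, so it is divisible by $P$ in $\C[y,z,s,\lambda]$.
Substitute $z=\tilde z$ and $\lambda=t/P_z(y,\tilde z,s)$, where $t\in\C$.
By \eqref{eq:implicit},
\[
f(y,\tilde z,s;\,-t\,\partial\tilde z,\,t)=0 .
\]
All the arguments lie in $\mathcal O$, so we may take constant terms:
\[
f(y,z_0,0;\,-t\,\partial z_0,\,t)=0 .
\]
This holds for infinitely many $t$, and therefore for all $t\in F$. Put
$t=\lambda R_z(y,z_0)$ with $\lambda\in\C$, and use \eqref{eq:implicit}
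again. We find that $f(y,z,0;\lambda\nabla R(y,z))$ vanishes at $z=z_0$,
so it is divisible by $R$. Hence $f$ vanishes at $((u,0),\eta)$ for every
$(u,\eta)\in\Con(V(R))$. As $f$ was arbitrary, the lemma follows. \qed

\end{document}
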